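\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand\pa{\partial}
\newcommand\Ga{\Gamma}
\newcommand\ga{\gamma}
\newcommand\Om{\Omega}
\newcommand\om{\omega}
\newcommand\ep{\varepsilon}
\newcommand\ph{\varphi}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cI{\mathcal I}
\newcommand\cL{\mathcal L}
\newcommand\cS{\mathcal S}
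\newcommand\cT{\mathcal T}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Len}{Len}

\title[Semilinear wave equations on arbitrary metric graphs]{The inverse problem for semilinear wave equations on arbitrary metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a cubic wave equation with time-dependent coefficients on a finite metric graph, observed at any nonempty set of vertices. If the coefficient of the nonlinear term vanishes on no open set, the Dirichlet-to-Neumann map determines the graph and the coefficients up to one explicit obstruction, a folding of the graph. In particular, a single vertex suffices for every graph without loops whose adjacent edges have different lengths. For trees observed at all leaves but one, no condition on the nonlinear term is needed. In both of these cases the coefficients are determined on the largest domain allowed by the finite speed of propagation.
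\end{abstract}

\maketitle

\section{Introduction}

Let $\Om$ be a finite connected metric graph with vertex set $V$. This paper concerns the equation
\begin{equation}\label{eq-main}
\begin{cases}
(\pa_t^2-\pa_x^2)u+q(x,t)u+a(x,t)u^3=0, & x\in\Om\setminus V,\ t\in(0,T),\\
u|_{t\le0}=0,
\end{cases}
\end{equation}
driven by Dirichlet data on a set $\Ga\subset V$. Avdonin, Lassas, Lu, Nursultanov and Oksanen \cite{ALLNO} posed the following question.

\smallskip
\emph{Inverse Problem.} Does the Dirichlet-to-Neumann map on $\Ga\times(0,T)$ determine the graph $\Om$ and the coefficients $q$ and $a$?

\smallskip
They solved it when $\Om$ is a tree, $\Ga$ consists of all leaves but one, and $q$ does not depend on time. The coefficient $a$ was found on a part of the region that the measurements can reach. Here we allow any graph, any nonempty $\Ga$ and a time-dependent $q$. Under a nondegeneracy condition on $a$, we describe exactly which systems have the same data for all times. For trees we extend the theorem of \cite{ALLNO}, with no such condition, to time-dependent potentials and to the optimal domain.

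\subsection{Earlier work on linear and nonlinear equations}
For the linear equation with a time-independent potential, a tree and its potential are determined by measurements at the leaves, and one leaf may be omitted \cite{Bel,AK,AZ}. For graphs with cycles, linear data can be insufficient; see \cite{KM,Pis} for different graphs with the same Titchmarsh--Weyl function. Positive results use additional information, such as rational independence of the lengths \cite{GS} or interior measurements \cite{AE}. Inverse scattering for time-dependent potentials in one dimension was studied by Nizhnik \cite{Niz}.

Kurylev, Lassas and Uhlmann \cite{KLU} showed that the interaction of waves can solve inverse problems whose linear versions are open. Coefficients of semilinear wave equations in Euclidean space were recovered by higher order linearization in \cite{LLPT}, and by nonlinear geometric optics in \cite{SS}. On metric graphs, the only earlier nonlinear result known to us is that of \cite{ALLNO}.

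\subsection{Main results}
A \emph{network} is a finite connected metric graph $\Om$ with a weight $m_e>0$ on each edge, a nonempty set $\Ga$ of vertices, and a possibly empty set $\Ga_D$ of leaves, disjoint from $\Ga$. Loops and multiple edges are allowed. The usual case is $m_e=1$, but other weights arise in quotients. Points outside $\Ga\cup\Ga_D$, including the interior points of edges, are called \emph{free}. Let $S_x$ be the set of directions (germs of edges) at $x\in\Om$, and put
\[
m_x(e)=m_e\Big/\sum_{e'\in S_x}m_{e'},\qquad e\in S_x .
\]
We require $u$ to be continuous and to satisfy
\begin{equation}\label{eq-vertex}
u|_\Ga=f,\qquad u|_{\Ga_D}=0,\qquad \sum_{e\in S_v}m_e\pa_eu(v,t)=0\quad\text{at the free vertices }v,
\end{equation}
where $\pa_e$ is the derivative in the direction $e$. For small $f$ there is a unique solution $u^f$, and we set
\[
\Lambda_Tf(\ga,t)=\sum_{e\in S_\ga}m_e\pa_eu^f(\ga,t),\qquad \ga\in\Ga,\ 0<t<T.
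\]
Only small data are used. A function is \emph{edgewise continuous} if it is continuous on each closed rectangle $e\times[0,T]$. Throughout, $q$, $a$ and $\pa_ta$ are real and edgewise continuous. Our nondegeneracy condition is
\begin{equation}\label{eq-N}
a\text{ does not vanish identically on any nonempty open subset of }\Om\times(0,T).
\end{equation}
Thus $a$ may have zeros and may change sign. We write $|\Om|$ for the total length, $d$ for the distance, and
\[
\rho(x)=d(x,\Ga),\qquad \cD_T=\{(x,t):\rho(x)\le t\le T-\rho(x)\}.
\]
The values of $q$ and $a$ outside $\cD_T$ do not affect $\Lambda_T$; see Lemma \ref{lem-direct}.

\begin{definition}
Let $\Om$ and $\bar\Om$ be networks with the same set $\Ga$. A \emph{folding} is a continuous surjection $\pi:\Om\to\bar\Om$ which, after subdivision of both graphs, maps each edge isometrically onto an edge, and has the following properties.
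\begin{enumerate}
\item[(F1)] $\pi^{-1}(\ga)=\{\ga\}$ for $\ga\in\Ga$, and $\pi^{-1}(\bar\Ga_D)=\Ga_D$.
\item[(F2)] The weight of each edge of $\bar\Om$ is the sum of the weights of its preimages.
\item[(F3)] If $x$ is free and $\bar e\in S_{\pi(x)}$, then $\sum_{e\in S_x,\,\pi(e)=\bar e}m_x(e)=\bar m_{\pi(x)}(\bar e)$.
\end{enumerate}
The network $\Om$ is \emph{rigid} if all its foldings are injective.
\end{definition}

Foldings are metric versions of equitable partitions \cite{GR} and of harmonic morphisms of graphs \cite{Ura}. Quotients by symmetries that fix $\Ga$ are examples; compare \cite{BPB}. We say that two systems $(\Om,q,a)$ and $(\Om',q',a')$ have a \emph{common quotient} on a region, such as $\{t\ge\rho\}$, if there are foldings $\pi,\pi'$ onto the same network $\bar\Om$, and coefficients $\bar q,\bar a$ on $\bar\Om$, such that $(q,a)=(\bar q,\bar a)\circ\pi$ and $(q',a')=(\bar q,\bar a)\circ\pi'$ on that region.

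\begin{theorem}\label{thm-main}
Let $\Om,\Om'$ be networks with the same set $\Ga$, let $a$ and $a'$ satisfy \eqref{eq-N}, and put $L_0=|\Om|+|\Om'|$.
\begin{enumerate}[\rm(i)]
\item Let the coefficients be defined for all $t\ge0$. Then $\Lambda_T=\Lambda_T'$ for all $T$ if and only if the two systems have a common quotient on $\{t\ge\rho\}$.
\item If $\Lambda_T=\Lambda'_T$ for one $T>6L_0$, then the two systems have a common quotient on $\{\rho\le t\le T-2L_0\}$.
\item Let $\Om'$ be rigid and $T>6L_0$. Then $\Lambda_T=\Lambda_T'$ if and only if there is a folding $\Phi:\Om\to\Om'$ with $(q,a)=(q',a')\circ\Phi$ on $\cD_T$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor-main}
In the setting of Theorem \ref{thm-main}, let all weights equal $1$, let $\Om'$ be rigid, and let $\Lambda_T=\Lambda_T'$ for some $T>6L_0$. Then there is an isometry $\Phi:\Om\to\Om'$ that fixes $\Ga$, maps $\Ga_D$ onto $\Ga_D'$, and satisfies $(q,a)=(q',a')\circ\Phi$ on $\cD_T$.

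A network with unit weights is rigid if it has no loops, no free vertices of degree $2$, and no two adjacent edges of the same length. This holds for every $\Ga$, even a single vertex.
\end{corollary}

In the setting of \cite{ALLNO} we need neither \eqref{eq-N} nor a longer time.

\begin{theorem}\label{thm-tree}
Let $\Om$ be a tree with unit weights, let $\Ga_D=\{\ga_0\}$, and let $\Ga$ consist of all the other leaves. Assume that $T>2D(\ga_0)$, where $D(\ga_0)=\max_{\ga\in\Ga}d(\ga,\ga_0)$. Within this class, $\Lambda_T$ determines $\Om$ up to vertices of degree $2$, and it determines both $q(x,t)$ and $a(x,t)$ on $\cD_T$.
\end{theorem}

\begin{remark}
Theorem 1 of \cite{ALLNO} assumes $q=q(x)$ and gives $a$ on the proper subset
\[
\{D(\ga_0)+d(x,\ga_0)\le t\le T-D(\ga_0)+d(x,\ga_0)\}
\]
of $\cD_T$. The examples in Section \ref{sec-examples} show that foldings cause nonuniqueness even for unit weights, that \eqref{eq-N} cannot be omitted from Theorem \ref{thm-main}, and that the region in part (ii) cannot be replaced by $\cD_T$. An interval shows that the observation time must in general grow linearly with $L_0$. We do not claim that the constants $6$ and $2$ are optimal.
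\end{remark}

To prove Theorem \ref{thm-main}, we join the two networks and study the pairs of points at which all solutions take the same value. The main step is to show that the neighbours of such points can again be paired. The difficulty is that waves reach many points simultaneously, so that only sums over these points are accessible. We use resonant triples of waves to create sources inside the graph, and with these sources we pass from one sum to all power sums. Enlarging a space of controls by fast oscillations is an idea from control theory; see Agrachev and Sarychev \cite{AS}. For trees we use crossing pulses and work from the leaves towards the root, as in \cite{AK,ALLNO}.

Section \ref{sec-prel} contains the preliminaries, and Section \ref{sec-go} constructs the waves that we use. The power sums are obtained in Section \ref{sec-lin}. Theorem \ref{thm-tree} is proved in Section \ref{sec-tree}, and Theorem \ref{thm-main} in Section \ref{sec-general}. The proofs for the direct problem are in Section \ref{sec-direct}.

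\section{Preliminaries}\label{sec-prel}

We fix a network $\Om$ and write $L=|\Om|$, $M=\Om\times[0,T]$ and $\Box=\pa_t^2-\pa_x^2$. The length of an edge $e$ is $l_e$, and $\cL$ is the locally finite set of all finite sums of edge lengths, with repetitions allowed and $0$ included. Boundary data belong to the space $\cF$ of functions $f\in C^1((-\infty,T];\mathbb R^\Ga)$ that vanish for $t\le0$. Smallness refers to the supremum norm. Solutions are continuous on $M$ and $C^1$ on each rectangle, where they satisfy the equation in the sense of distributions.

\subsection{Walks and the integral equation}
We use the standard scattering description of waves on graphs; see \cite{KS}. A \emph{walk} $\om$ is a unit speed path, of length $|\om|$, that may turn only at vertices. When it arrives at a vertex $v$ through $e\in S_v$ and leaves through $e'\in S_v$, it acquires the factor
\begin{equation}\label{eq-scat}
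2m_v(e)-\delta_{ee'}\quad\text{if $v$ is free},\qquad -\delta_{ee'}\quad\text{if }v\in\Ga\cup\Ga_D.
\end{equation}
The matrix \eqref{eq-scat} is its own inverse. The \emph{amplitude} $A(\om)$ is the product of these factors. For $x\notin V$ put
\begin{align}
Wf(x,t)&=\sum_{\ga\in\Ga}\ \sum_{\om:\ga\to x}A(\om)f_\ga(t-|\om|),\notag\\
GF(x,t)&=\frac12\int_\Om\sum_{\om:x'\to x}A(\om)\int_{-\infty}^{t-|\om|}F(x',t')\,dt'\,dx',\label{eq-G}
\end{align}
where $F=0$ for $t<0$. Both functions extend continuously to $M$.

\begin{proposition}\label{prop-direct}
\begin{enumerate}[\rm(a)]
\item If $f\in\cF$ and $F$ is edgewise continuous, then $Wf+GF$ is the unique solution of $\Box u=F$ with \eqref{eq-vertex} and zero initial data.
\item The kernel of $G$ is bounded and supported in $\{t-t'\ge d(x,x')\}$. The map $G:L^\infty(M)\to C(M)$ is compact, and takes weak-$*$ convergent sequences to uniformly convergent ones.
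\item For $h\in C(M;\mathbb C)$, the equation
\[
u=h-G(qu+au^3)
\]
has at most one bounded solution. On an open ball $B\subset C(M;\mathbb C)$ centred at $0$, the solution $u[h]$ exists and is a bounded holomorphic function of $h$. Moreover, $u^f=u[Wf]$.
\end{enumerate}
\end{proposition}

The derivative $v$ of $u[h]$ in a direction $\eta$ solves $v=\eta-G(Qv)$, where $Q=q+3a\,u[h]^2$. By (b) and Gronwall's inequality,
\begin{equation}\label{eq-lin}
\|v-\eta\|_\infty\le C\|\eta\|_{L^1},\qquad \|v-\eta+G(Q\eta)\|_\infty\le C\|G(Q\eta)\|_{L^1}.
\end{equation}
By analyticity, causality and density, it suffices to know $\Lambda_T$ on small multiples of data in $C_c^\infty(0,T)$. So the choice of the norm in which the data are small is immaterial.

Fix $\theta\in C_c^\infty(-1,1)$ with $\theta\ge0$ and $\theta(0)=1$. The \emph{pulse} sent from $\ga$ at time $s>\ep$ is the datum $g_\ep$ that equals $\theta((t-s)/\ep)$ at $\ga$ and vanishes on the rest of $\Ga$. We have $\|Wg_\ep\|_{L^1}\le C\ep$. Hence the corresponding linearized solution is $Wg_\ep+O(\ep)$, uniformly in $\ga$ and $s$.

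\subsection{The response at a point}
For $p=(x,t)\in M$, define the \emph{response}
\[
E_p:f\mapsto u^f(p).
\]
It is a real analytic function on a fixed ball of small data. For free $x$, $e\in S_x$ and $s\in\mathbb R$, let $\alpha_{p,e}(\ga,s)$ be the total amplitude of the walks of length $t-s$ from $\ga$ that arrive at $x$ through $e$. Then
\[
Wf(p)=\sum_{\ga,s}\alpha_p(\ga,s)f_\ga(s),\qquad\text{where }\ \alpha_p=2\sum_{e\in S_x}m_x(e)\alpha_{p,e}.
\]
Linearizing in the direction of pulses, we see that $E_p$ determines $\alpha_p(\ga,s)$ for $s>0$.

Shortest paths from $\Ga$ to $x$ have positive amplitudes. Thus the largest $s$ with $\alpha_p(\cdot,s)\ne0$ is $t-\rho(x)$. Consequently, if $x$ is free and $t>\rho(x)$ is given, then the linear part of $E_{(x,t)}$ is nonzero, and it determines $\rho(x)$ and the points of $\Ga$ nearest to $x$. In particular, $E_{(x,t)}$ differs from the response at time $t$ of every point of $\Ga\cup\Ga_D$.

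\begin{lemma}\label{lem-late}
Let $p=(x,t)$ and $p'=(x',t')$, with $x,x'$ free and $t,t'>2L$.
\begin{enumerate}[\rm(a)]
\item If $E_p=\lambda E_{p'}$ for a constant $\lambda$, then $t=t'$, and $\alpha_p=\lambda\alpha_{p'}$ on all of $\Ga\times\mathbb R$.
\item For each $e\in S_x$ there are $\ga\in\Ga$ and $s\in[t-2L,t)$ with $\alpha_{p,e}(\ga,s)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\ga$ and let $\zeta>0$ be large. For a directed edge $e$, consider the walks from $\ga$ that end at the point $r\in(0,l_e)$ of $e$, moving in the direction of $e$. The sum of $A(\om)e^{-\zeta|\om|}$ over these walks has the form $C_e(\zeta)e^{-\zeta r}$. The vector $C=(C_e)$ solves $C=\iota+S(\zeta)C$. Here $\iota$ is the indicator of the edges leaving $\ga$, and column $e$ of $S(\zeta)$ is a constant vector times $e^{-\zeta l_e}$. Put $\Delta=\det(1-S(\zeta))$, so that $\Delta\to1$ as $\zeta\to\infty$. By Cramer's rule, for $0\le r\le l_e$,
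\begin{equation}\label{eq-cramer}
\Delta C_ee^{-\zeta r}\text{ is a finite linear combination of functions }e^{-\zeta\ell},\quad 0\le\ell\le2L.
\end{equation}
Let $\bar e$ be the reversed edge, and put $\psi_\ga=C_ee^{-\zeta r}+C_{\bar e}e^{-\zeta(l_e-r)}$ on $e$. For every real $\zeta\ne0$ with $\Delta\ne0$, this function solves $\psi''=\zeta^2\psi$ with the conditions \eqref{eq-vertex}, the datum being the indicator of $\ga$. Integration by parts shows that this problem has only one solution. Hence $\psi_\ga$ is even in $\zeta$. For large $\zeta$ we also have
\[
e^{\zeta t}\psi_\ga(x,\zeta)=\sum_s\alpha_p(\ga,s)e^{\zeta s}.
\]

(a) The series for $e^{\zeta t}\psi_\ga(x,\zeta)-\lambda e^{\zeta t'}\psi_\ga(x',\zeta)$ contains only terms with $s\le0$, so it is bounded as $\zeta\to\infty$. By \eqref{eq-cramer}, its product with $\Delta$ is a finite combination of growing exponentials. It therefore vanishes identically, and $\alpha_p=\lambda\alpha_{p'}$. Choosing $\ga$ with $\psi_\ga(x,\cdot)\not\equiv0$, we find that $e^{\zeta(t-t')}$ is even. Thus $t=t'$.

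(b) Choose $\ga$ so that $\psi_\ga\not\equiv0$ on the edge in question. Evenness gives $C_e(-\zeta)=C_{\bar e}(\zeta)e^{-\zeta l_e}$, so neither $C_e$ nor $C_{\bar e}$ vanishes identically. By \eqref{eq-cramer}, the first nonzero term of the series $C_ee^{-\zeta r}$ comes from walks of length at most $2L$. The same holds for $\bar e$.
\end{proof}

\section{Geometric optics on metric graphs}\label{sec-go}

\subsection{Transport along rays}\label{sec-rays}
Fix $\ga\in\Ga$ and $s_0\in(0,T)$. Let $J\subset(0,T)$ be an open interval containing $s_0$ and shorter than every gap of $\cL\cap[0,T]$. Put $\theta_\ep(s)=\theta((s-s_0)/\ep)$.

For each directed edge $e$ and each time $\ell\le T$ at which a walk from $\ga$ enters $e$, take a closed copy of $e$, called a \emph{segment}. Let $\cT$ be the finite disjoint union of the segments. A point $y\in\cT$ has a position $x(y)$, a direction, and a travel time $\ell(y)$, which serves as the coordinate on its segment. Put
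\[
p(y)=(x(y),\,s_0+\ell(y)).
\]

A function on $\cT$ is \emph{matched} if it has a common value at the points with $\ell=0$, and if at each vertex and each time $0<\ell\le T$ its outgoing values are obtained from its incoming values by the matrix \eqref{eq-scat}. Let $c$ be the matched function that is constant on each segment and equals $1$ at $\ell=0$. A segment is \emph{active} if $c\ne0$ on it. Let $I\ph$ be the matched solution of $\pa_yb=\ph$ that vanishes at $\ell=0$. The operator $I$ is of Volterra type with respect to $\ell$.

Let $\cC$ be the space of continuous complex functions $b(s,y)$ on $\bar J\times\cT$ with continuous $\pa_sb$. For continuous $b$ compactly supported in $s\in J$, and $x\notin V$, set
\[
\Pi b(x,t)=\sum_{y:\,x(y)=x}b(t-\ell(y),y).
\]
If $b$ is matched, then $\Pi b$ extends continuously to $M$. For data $g$ supported in $\{\ga\}\times J$ we have $Wg=\Pi(g(s)c)$. Functions on $M$, such as $a$, are lifted to $J\times\cT$ by evaluation at $(x(y),s+\ell(y))$. For this purpose they are extended beyond $t=T$ with the same regularity; the choice of extension plays no role.

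\begin{lemma}\label{lem-go}
The following hold, with $o(1)$ uniform on $M$.
\begin{enumerate}[\rm(a)]
\item If $\psi\in\cC$ is compactly supported in $s\in J$, then
\[
2i\tau\,G\Pi(e^{i\tau s}\psi)=\Pi(e^{i\tau s}I\psi)+o(1)\quad\text{as }|\tau|\to\infty.
\]
\item If $\ph$ is continuous, then $2G\Pi(\theta_\ep'\ph)=\Pi(\theta_\ep I\ph)+o(1)$ as $\ep\to0$.
\item Let $\Sigma\subset\cT$ be a compact set containing no endpoint of a segment. Let $\ph\in\cC$, and suppose that $\ph$ and $I\ph$ vanish off $\Sigma$ for $s$ near $s_0$. Then
\[
2G\Pi(\theta_\ep''\ph)=\Pi(\theta_\ep'I\ph)+R_\ep,
\]
where $R_\ep$ is uniformly bounded and tends to zero locally uniformly off $p(\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\psi$ as in (a), formula \eqref{eq-G} gives
\[
2G\Pi(\pa_s\psi)(x,t)=\int_\cT\sum_{\om:x(y)\to x}A(\om)\,\psi(t-|\om|-\ell(y),y)\,dy.
\]
The walks that start in the direction of $y$ contribute $\Pi(I\psi)$. For the other walks, $|\om|-\ell(y)$ stays constant as $y$ moves along its segment. Therefore
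\begin{equation}\label{eq-exact}
2G\Pi(\pa_s\psi)=\Pi(I\psi)+R\psi,
\end{equation}
where $R\psi(x,t)$ is a sum of boundedly many integrals
\begin{equation}\label{eq-R}
\int_\sigma\psi(t_0-2\ell(y),y)\,dy
\end{equation}
with bounded coefficients. Here either $\sigma$ is a whole segment, or it is the part of a segment following a point $y_0$ with $x(y_0)=x$. In the second case $t_0=t+\ell(y_0)$.

(a) Apply \eqref{eq-exact} to $e^{i\tau s}\psi$. The integrals \eqref{eq-R} tend to zero uniformly, as one sees by approximating $\psi$ by $C^1$ functions and integrating by parts. The term $G\Pi(e^{i\tau s}\pa_s\psi)$ tends to zero by Proposition \ref{prop-direct}(b).

(b) Replacing $\ph$ by $\ph(s_0,\cdot)$ changes both sides by $o(1)$, because $\theta_\ep'$ is bounded in $L^1$ and $G$ has a bounded kernel. After this replacement apply \eqref{eq-exact}, and note that $R(\theta_\ep\ph)=O(\ep)$.

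(c) By \eqref{eq-exact} and (b),
\[
R_\ep=R(\theta_\ep'\ph)-\Pi(\theta_\ep\pa_sI\ph)+o(1).
\]
Both terms are bounded, and the second is supported within $\ep$ of $p(\Sigma)$. In each integral \eqref{eq-R} for the first term, the factor $\theta_\ep'$ is supported in a $y$-interval of length $\ep$. If this interval lies in $\sigma$, the integral is $o(1)$, since $\int\theta_\ep'=0$. If it contains an endpoint of the segment, the integral is zero for small $\ep$. If it contains $y_0$, the integral is zero unless $(x,t)$ is within $O(\ep)$ of $p(\Sigma)$.
\end{proof}

\subsection{Crossing the front of a pulse}

\begin{lemma}\label{lem-cross}
There are $\delta_0,c_0>0$ and a countable subset of $\Om$, containing $V$, such that the following holds for all $x$ outside this subset. Suppose that $x$ is joined to $\ga\in\Ga$ by a shortest path whose inner vertices are free. Let $g_\ep$ be the pulse sent from $\ga$ at time $s=t-d(x,\ga)>0$. Let $\om$ be a walk with $\om(0)=x$ that leaves $x$ along this path. Then, for small $\ep$,
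\[
Wg_\ep(\om(r),t+r)=c_1\theta(2r/\ep)\qquad\text{for }-\ep\le r\le\min(\delta_0,T-t),
\]
with a constant $c_1\ge c_0$.
\end{lemma}

\begin{proof}
Let $\xi$ be the distance from $x$ to the first vertex on the path. Then $d(x,\ga)=\ell_0+\xi$ with $\ell_0\in\cL$. We exclude the countably many $x$ for which $2\xi\in\cL-\cL$ is possible.

Suppose that a walk from $\ga$ of length $\ell_0+\xi+r$ ends at $\om(r)$, where $0\le r\le\delta_0$. If it moves in the same direction as $\om$, we continue both walks to the next vertex and obtain $\ell_0+2\xi\in\cL-\cL$. This has been excluded. If it moves in the opposite direction, then $\ell_0+2r\in\cL$, which forces $r=0$ when $\delta_0$ is small.

Thus for small $\ep$ only the shortest walks from $\ga$ to $x$ contribute, and they give $c_1\theta(2r/\ep)$. Their amplitudes are nonnegative and belong to a finite set, and at least one is positive.
\end{proof}

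The next lemma carries information backwards in time, down to the lower boundary of $\cD_T$.

\begin{lemma}\label{lem-back}
Let $0<t^*\le T$, let $F$ be edgewise continuous, and put
\[
F^*(t)=\sup\{|F(x,t')|:\max(t,\rho(x))<t'\le t^*\},\qquad \sup\emptyset=0.
\]
Suppose that for every pulse $g_\ep$ sent at a time $s<t^*$ there is an edgewise continuous function $F_\ep$, supported in $\{t\ge s-\ep+\rho(x)\}$, such that $w=GF_\ep$ has zero Cauchy data at $t=t^*$ and
\begin{equation}\label{eq-back}
|F_\ep-F\,Wg_\ep|(x,t)\le C\big(\ep F^*(t)+\|w(\cdot,t)\|_\infty\big),\qquad t<t^*,
\end{equation}
with $C$ independent of the pulse. Then $F=0$ on $\{\rho<t\le t^*\}$.
\end{lemma}

\begin{proof}
Solve $\Box w=F_\ep$ backwards from $t^*$. The time reversed form of Proposition \ref{prop-direct} and Gronwall's inequality give $\|w(\cdot,t)\|_\infty\le C\ep F^*(t)$. Hence $F_\ep=F\,Wg_\ep+O(\ep F^*(t))$.

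Suppose that $F^*(t_1)=0$, as is the case for $t_1=t^*$. Then $w$ has zero Cauchy data at $t_1$. Let $\delta\le\delta_0$ and $\max(t_1-\delta,\rho(x))<t<t_1$, where $x$ is allowed in Lemma \ref{lem-cross} and is not a local maximum of $\rho$. Send the pulse from a nearest $\ga$ at time $s=t-\rho(x)$, and let $\om$ be as in that lemma. Then $w$ vanishes near $(\om(-\ep),t-\ep)$.

On a directed edge, $(\pa_t-\pa_x)w$ has derivative $F_\ep$ along the characteristics. At a vertex, its incoming values are given by \eqref{eq-scat} in terms of its outgoing values. Follow this quantity from $(\om(-\ep),t-\ep)$ to time $t_1$, along all continuations of $\om$. It vanishes at both ends, so Lemma \ref{lem-cross} gives
\[
0=c_1\int F(\om(r),t+r)\,\theta(2r/\ep)\,dr+O\big((\delta+\ep)\,\ep F^*(t_1-\delta)\big).
\]
Divide by $\ep$ and let $\ep\to0$. By density of the points $(x,t)$ we obtain $F^*(t_1-\delta)\le C\delta F^*(t_1-\delta)$, with $C$ independent of $t_1$ and $\delta$. Fix $\delta$ with $C\delta<1$. Then $F^*(t_1-\delta)=0$, and finitely many steps complete the proof.
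\end{proof}

\section{Linearization method}\label{sec-lin}

We keep the notation of Section \ref{sec-rays}. Let $\nu$ be a signed measure supported at finitely many points $(x,t)\in M$ with $x$ free, and assume that
\begin{equation}\label{eq-nu}
\langle u^f,\nu\rangle=0\quad\text{for all small }f .
\end{equation}
We will transport this relation backwards along the rays and split it into simpler relations.

\subsection{Interior sources}
Call a linear subspace $\cH\subset C(M;\mathbb C)$ \emph{admissible} if $\langle u[h],\nu\rangle=0$ for all $h\in\cH\cap B$. By holomorphy it suffices to check this for small multiples of each $h$, and the complex span of $W\cF$ is admissible. By Zorn's lemma this span lies in a maximal admissible subspace $\cH$, which we fix. Maximality implies that $\cH$ is closed.

\begin{lemma}\label{lem-three}
Let $w_n\in\cH$ be a bounded sequence such that $w_n\rightharpoonup0$, $w_n^2\rightharpoonup0$ and $w_n^3\rightharpoonup\sigma$ weak-$*$ in $L^\infty(M)$. Then $G(a\sigma)\in\cH$.
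\end{lemma}

\begin{proof}
We may assume that $\langle w_n,\nu\rangle$ converges to a number $\lambda$. Let $h\in\cH$ and $\zeta\in\mathbb C$ be small, and put $u_n=u[h+\zeta w_n]$. The functions $u_n-\zeta w_n=h-G(qu_n+au_n^3)$ have a uniformly convergent subsequence, with limit $\bar u$. Along it, $u_n\rightharpoonup\bar u$ and $u_n^3\rightharpoonup\bar u^3+\zeta^3\sigma$. Hence $\bar u=u[h-\zeta^3G(a\sigma)]$, and
\[
\big\langle u[h-\zeta^3G(a\sigma)],\nu\big\rangle=-\zeta\lambda .
\]
Replacing $\zeta$ by $e^{2\pi i/3}\zeta$ shows that $\lambda=0$. Thus $\cH+\mathbb C\,G(a\sigma)$ is admissible, and maximality gives the claim.
\end{proof}

Define the spaces of available sources and amplitudes by
\begin{align*}
\cS&=\{\ph\in\cC:\ G\Pi(\chi\ph)\in\cH\text{ for all }\chi\},\\
\cB&=\{b\in\cC\text{ matched}:\ \operatorname{dist}\big(\Pi(\chi e^{i\tau s}b),\cH\big)\to0\text{ as }|\tau|\to\infty,\text{ for all }\chi\},
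\end{align*}
where $\chi=\chi(s)$ ranges over $C_c^\infty(J;\mathbb C)$. Within $\cC$, the space $\cS$ is closed under bounded weak-$*$ limits, and $\cB$ is closed under uniform limits. Clearly $c\in\cB$. Put
\[
Z=I(ac^3)/c\quad\text{on the active segments},\qquad Z=0\quad\text{on the others}.
\]
Then $Z\in\cC$ is real and $\pa_yZ=ac^2$.

\begin{lemma}\label{lem-algebra}
We have $ac^3\beta(Z)\in\cS$ for every $\beta\in C^1(\mathbb R)$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We claim that
\begin{equation}\label{eq-closure}
I\cS\subset\cB,\qquad ab_1b_2b_3\in\cS\quad\text{for }b_1,b_2,b_3\in\cB.
\end{equation}
The first statement follows from Lemma \ref{lem-go}(a). For the second, take $\chi_1=1$ on $\supp\chi$ and put
\[
w_\tau=\Pi(\chi_1e^{i\tau s}b_1)+\Pi(\chi e^{-2i\tau s}b_3).
\]
Up to a uniformly small error, $w_\tau$ belongs to $\cH$. On an edge, each segment contributes terms in which $s=t\pm x+\mathrm{const}$. All terms of $w_\tau$ and $w_\tau^2$ oscillate in $t$. A term of $w_\tau^3$ oscillates in $t$ or in $x$, unless it has two factors of frequency $\tau$ and one of frequency $-2\tau$, all with the same direction. By the choice of $J$, different segments with the same direction contribute disjoint supports. Hence $w_\tau^3\rightharpoonup3\Pi(\chi b_1^2b_3)$. Lemma \ref{lem-three} gives $ab_1^2b_3\in\cS$, and polarization proves \eqref{eq-closure}.

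\emph{Step 2.} Let $\cA$ consist of those $\ph\in\cC$ for which $\pa_y\ph$ is continuous and $ac^3\ph\in\cS$. By \eqref{eq-closure}, the functions $1$ and $Z$ belong to $\cA$. By the Weierstrass theorem it is now enough to show that $\cA$ is closed under products.

For $\ph\in\cA$ and real $\tau$, let $b_\tau$ solve the Volterra equation
\[
b_\tau=i\tau I(ac^3\ph-ac^2b_\tau).
\]
Then $b_\tau\in\cC$. Its Neumann series converges uniformly, and each term lies in $\cB$ by \eqref{eq-closure}. So $b_\tau\in\cB$. On each segment,
\[
(\pa_y+i\tau ac^2)(b_\tau-c\ph)=-c\,\pa_y\ph .
\]
Since $ac^2$ is real, induction on the entry times of the segments bounds $b_\tau$ uniformly in $\tau$. Therefore the bounded functions $ac^2(b_\tau-c\ph)=i\tau^{-1}\pa_yb_\tau$ tend to zero in distributions. This means that
\[
ac^2b_\tau\rightharpoonup ac^3\ph\qquad\text{as }\tau\to\infty .
\]
For $b\in\cB$ we have $acb_\tau b\in\cS$, and passing to the limit gives $ac^2\ph b\in\cS$. Now take for $b$ the functions $b_\tau$ associated with a second element $\psi\in\cA$. Passing to the limit again gives $ac^3\ph\psi\in\cS$.
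\end{proof}

\subsection{Power sums}
From now on, functions on $J\times\cT$ are evaluated at $s=s_0$ when only $y$ is shown. Let $\mu$ be a complex measure supported at finitely many points $(x,t)\in M$ with $x$ free. Then
\begin{equation}\label{eq-K}
\lim_{\ep\to0}\langle\Pi(\theta_\ep I\ph),\mu\rangle=\int_\cT K_\mu(y)\ph(y)\,dy,\qquad
K_\mu(y)=\sum_{p=(x,t)}\mu(\{p\})\sum_\om2m_x(e_\om)A(\om).
\end{equation}
The inner sum is over the walks of length $t-s_0-\ell(y)$ that leave $x(y)$ in the direction of $y$ and end at $x$, and $e_\om\in S_x$ is the direction through which $\om$ arrives. On each segment, $K_\mu$ is piecewise constant. It drops by $\mu(\{p(y)\})$ at an interior point $y$, and has no other jumps.

Let $N$ be the set of values that $Z(s_0,\cdot)$ takes on the active segments at critical points, at endpoints, and at the finitely many points where the map $y\mapsto p(y)$ is not one-to-one. By Sard's theorem for $C^1$ functions of one variable, $N$ is a compact null set. Let $N_\mu$ be obtained by adding the values at the points $y$ with $p(y)\in\supp\mu$. For $z\notin N$, the set
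\[
Y_z=\{y\in\cT:\ c(y)\ne0,\ Z(y)=z,\ p(y)\in M\}
\]
is finite, and $a\ne0$ on it.

\begin{lemma}\label{lem-level}
Let $h\in\cH\cap B$ and $Q=q+3a\,u[h]^2$. Suppose that $\mu$ annihilates the derivatives of $u[\cdot]$ at $h$ in all directions from $\cH$. Then
\begin{equation}\label{eq-level}
\sum_{y\in Y_z}\frac{K_\mu(y)Q(y)}{|a(y)|\,c(y)}=0\qquad\text{for all }z\notin N_\mu .
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta\in C_c^\infty(\mathbb R\setminus N_\mu)$, $b=c\beta(Z)$ and $\ph=\pa_yb=ac^3\beta'(Z)$. For $s$ near $s_0$, these functions vanish off a compact set $\Sigma$ that contains no endpoint of a segment and no point over $\supp\mu$. In particular $b=I\ph$ for such $s$. By Lemmas \ref{lem-algebra} and \ref{lem-go}(c),
\[
\eta_\ep:=2G\Pi(\theta_\ep''\ph)=\Pi(\theta_\ep'b)+R_\ep
\]
belongs to $\cH$, we have $\langle\eta_\ep,\mu\rangle\to0$, and $R_\ep\to0$ in $L^1$. By Lemma \ref{lem-go}(b),
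\[
2G(Q\eta_\ep)=\Pi(\theta_\ep I(Qb))+o(1),
\]
which also tends to zero in $L^1$. The derivative in the direction $\eta_\ep$ is therefore $\eta_\ep-G(Q\eta_\ep)+o(1)$, by \eqref{eq-lin}. Pairing it with $\mu$ and using \eqref{eq-K}, we get
\[
\int_\cT K_\mu Q\,c\,\beta(Z)\,dy=0.
\]
Change variables, with $dz=|a|c^2dy$. The claim follows because $\beta$ is arbitrary and the left side of \eqref{eq-level} is continuous off $N_\mu$.
\end{proof}

In the next statement, $\delta_E$ is the unit mass at $E$ in the space of analytic functions of $f$.

\begin{proposition}\label{prop-key}
Assume \eqref{eq-nu} and $s_0>2L$. Then for almost every $t\in(s_0,T)$,
\begin{equation}\label{eq-key}
\sum_yK_\nu(y)\,c(y)\,\delta_{E_{p(y)}/c(y)}=0,
\end{equation}
where the sum is over the points $y\in\cT$ with $s_0+\ell(y)=t$ and $a(y)c(y)\ne0$.
\end{proposition}

\begin{proof}
Fix $z\notin N_\nu$ and write $Y_z=\{y_1,\dots,y_n\}$. The points $p_j=p(y_j)$ are distinct and lie over the interiors of edges. Denote values at $y_j$ by the index $j$, and put
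\[
U_j(h)=\frac{u[h](p_j)}{c_j},\qquad \kappa_j=\frac{q_j}{a_jc_j^2},\qquad \nu_j=\sgn(a_j)K_\nu(y_j)c_j .
\]
Let $\cI$ be the space of polynomials $P(U_1,\dots,U_n)$ that vanish at $U(h)$ for all $h\in\cH\cap B$. Lemma \ref{lem-level}, with $\mu=\nu$, says that
\[
P_0=\sum_j\nu_j(\kappa_j+3U_j^2)\in\cI .
\]

We claim that $\cI$ is invariant under
\[
X_0=\sum_j\pa_{U_j},\qquad X_1=\sum_j(\kappa_j+3U_j^2)\pa_{U_j}.
\]
Let $P\in\cI$ and $h\in\cH\cap B$. The measure $\mu=\sum_jc_j^{-1}\pa_{U_j}P(U(h))\,\delta_{p_j}$ satisfies the hypothesis of Lemma \ref{lem-level}. By \eqref{eq-lin}, the derivative of $u[\cdot]$ at $h$ in the direction $\Pi(\theta_\ep c)$ tends to $c_j$ at $p_j$. This gives $X_0P\in\cI$.

Next, $N_\mu\subset N\cup\{z\}$, so \eqref{eq-level} holds at all levels $z'\ne z$ near $z$. Subtract its limit as $z'\downarrow z$ from its limit as $z'\uparrow z$. Since $\pa_yZ$ has the sign of $a$, the corresponding difference of $K_\mu$ at $y_j$ is $\sgn(a_j)\mu(\{p_j\})$. We obtain
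\[
0=\sum_j\frac{\mu(\{p_j\})Q_j}{a_jc_j}=X_1P(U(h)),
\]
which proves the claim.

Since $[X_0,X_1]=6\sum_jU_j\pa_{U_j}$, the space $\cI$ contains the homogeneous components of its elements. Put $\sigma_k=\sum_j\nu_jU_j^k$. Then $6\sigma_1=X_0P_0$ and $\sigma_0=X_0\sigma_1$. For $k\ge1$, the component of $X_1\sigma_k$ of degree $k+1$ is $3k\sigma_{k+1}$. Hence all $\sigma_k$ belong to $\cI$. By analyticity, there is a small $f$ at which any two different functions among the $E_{p_j}/c_j$ take different values. Evaluating the $\sigma_k$ at $h=Wf$ and using the Vandermonde determinant, we get
\begin{equation}\label{eq-keyz}
\sum_{y\in Y_z}\sgn(a(y))K_\nu(y)c(y)\,\delta_{E_{p(y)}/c(y)}=0 .
\end{equation}

It remains to replace the level $z$ by the time. By Lemma \ref{lem-late}(a), points at different times contribute different atoms to \eqref{eq-keyz}. So the terms belonging to any one time have sum zero. Almost every $t$ has the following two properties. First, each $y$ occurring in \eqref{eq-key} has $Z(y)\notin N_\nu$, since $Z$ is a local diffeomorphism where $ac\ne0$. Second, any two such points with the same value of $Z$ have the same value of $\pa_yZ$, since the simple zeros of a $C^1$ function are isolated. For such $t$, the factor $\sgn a$ is constant on the points of $Y_z$ at time $t$. Cancelling it and summing over $z$ gives \eqref{eq-key}.
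\end{proof}

\section{Inverse problem for trees}\label{sec-tree}

This section does not use Section \ref{sec-lin}.

\begin{lemma}\label{lem-tree}
Let $\Om$ and $T$ be as in Theorem \ref{thm-tree}, and let $q,q',F$ be edgewise continuous. For $f\in\cF$, define $v$ and $w$ by
\[
v=Wf-G(qv),\qquad w=G(Fv-q'w).
\]
If $\pa_xw=0$ on $\Ga\times(0,T)$ for every $f$, then $F=0$ on $\cD_T$.
\end{lemma}

\begin{proof}
Use the height $H(x)=D(\ga_0)-d(x,\ga_0)\ge0$ as the coordinate on each edge, and put $\Delta=\{H(x)\le t\le T-H(x)\}$. We first show that $F$ and all the functions $w$ vanish on $\Delta$, by induction from the leaves in $\Ga$ towards $\ga_0$.

Suppose that this is known on the edges below an edge $e$. By the vertex conditions, or by the hypothesis if $e$ ends in $\Ga$, every $w$ has zero Cauchy data on the part of $\Delta$ over the lower end of $e$. Assume, more generally, that this holds at a height $H_0$ on $e$. Let $\Delta'$ be the part of $\Delta$ over $e$ with $H_0\le H\le H_0+\delta$, where $\delta\le\delta_0$, and let $F^*=\sup_{\Delta'}|F|$. D'Alembert's formula, with $H$ as the evolution variable, and Gronwall's inequality give
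\begin{equation}\label{eq-side}
\sup_{\Delta'}|w|\le C\|Fv\|_{L^1(\Delta')}.
\end{equation}

Let $(x,t)$ be an interior point of $\Delta'$, with $x$ allowed in Lemma \ref{lem-cross}. Send a pulse from a leaf $\ga$ below $e$ at time $s=t-d(x,\ga)>H(\ga)\ge0$. Then $v=Wg_\ep+O(\ep)$, and by \eqref{eq-side},
\[
\Box w=F\,Wg_\ep+O(\ep F^*)\quad\text{on }\Delta'.
\]
Integrate this along the characteristic $t+H=\mathrm{const}$ through $(x,t)$, from the height $H(x)+\ep$ down to $H_0$. The gradient of $w$ vanishes at both ends. As in the proof of Lemma \ref{lem-back}, we obtain $F^*\le C\delta F^*$. For a fixed small $\delta$, it follows that $F=0$ on $\Delta'$. By \eqref{eq-side}, all the functions $w$ vanish there too. Finitely many steps cover $e$ and complete the induction.

The set $\Delta$ contains a neighbourhood of $\Om\times\{T/2\}$. Lemma \ref{lem-back}, with $t^*=T/2$ and $F_\ep=Fv-q'w$, now gives $F=0$ on $\cD_T\cap\{t\le T/2\}$.

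By Green's formula, the hypothesis is equivalent to $\int_MFvv^*=0$ for all $v$ as above and all solutions $v^*$ of $(\Box+q')v^*=0$ with boundary data on $\Ga$ and zero Cauchy data at $t=T$. This condition is preserved when we reverse time and exchange $q$ and $q'$. Hence $F$ also vanishes on the other half of $\cD_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tree}]
Let $\Lambda_T^0$ be the map for $q=a=0$. It is a finite sum of delayed first derivatives of $f$, with constant coefficients. The linearization of $\Lambda_T$ at zero differs from it by $O(\|f\|_\infty)$. Testing on the data $(t-s)g_\ep$ and letting $\ep\to0$, we see that $\Lambda_T$ determines $\Lambda_T^0$. It is known that for $T>2D(\ga_0)$ the map $\Lambda_T^0$ determines the tree up to vertices of degree $2$. This is the case $q=a=0$ of \cite[Theorem 1]{ALLNO}, and goes back to \cite{AK,AZ}.

So let $(q,a)$ and $(q',a')$ give the same map on the same tree. The difference $w=v'-v$ of the first linearizations solves $(\Box+q')w=(q-q')v$. Lemma \ref{lem-tree} gives $q=q'$ on $\cD_T$. By Lemma \ref{lem-direct} we may then assume that $q=q'$ everywhere.

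The third derivative of $u^f$ at zero in the directions $f_1,f_2,f_2$ solves
\begin{equation}\label{eq-third}
v^{(3)}=-G\big(qv^{(3)}+6a\,v_2^2\,v_1\big),
\end{equation}
where $v_j$ is the linear solution with datum $f_j$. Apply Lemma \ref{lem-tree} to the difference of these derivatives for the two systems. It gives $(a-a')v_2^2=0$ on $\cD_T$. At each point with $x$ free and $t>\rho(x)$, some $v_2$ is nonzero. Hence $a=a'$ on $\cD_T$.
\end{proof}

\section{Inverse problem for general graphs}\label{sec-general}

\subsection{Points with equal responses}
In this subsection and the next we work on one network, with \eqref{eq-N} and $T>5L$. For $e\in S_x$, let $x_e(r)$ be the point at distance $r$ from $x$ along $e$. We call $r>0$ \emph{short for $x$} if it is less than the distance to the next vertex in every direction from $x$.

Call $(x,t)$ \emph{good} if none of the functions $r\mapsto a(x_e(r),t-r)$, $e\in S_x$, vanishes on an interval of short $r$. For a fixed $e$ and a fixed interval with rational endpoints, such vanishing occurs on a closed set of times, which has empty interior by \eqref{eq-N}. So for each $x$ the good times are residual in $(L,T)$.

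\begin{lemma}\label{lem-local}
Let $p=(x,t)$ and $p'=(x',t)$ be good, with $x,x'$ free, $t>4L$ and $E_p=E_{p'}$. If $r$ is short for $x$ and $x'$, then
\begin{equation}\label{eq-local}
\sum_{e\in S_x}m_x(e)\,\delta_{E_{(x_e(r),t-r)}}=\sum_{e\in S_{x'}}m_{x'}(e)\,\delta_{E_{(x'_e(r),t-r)}}.
\end{equation}
\end{lemma}

\begin{proof}
Assume $x\ne x'$. For $e\in S_x\sqcup S_{x'}$, let $p_e$ be the corresponding point at time $t-r$, and let $\alpha_e$ be $\alpha_{p,e}$ or $\alpha_{p',e}$. By Lemma \ref{lem-late}(a), $\alpha:=\alpha_p=\alpha_{p'}$, and this function is not zero. Separating the two directions of travel gives
\[
\alpha_{p_e}(\ga,s)=\alpha_e(\ga,s)+(\alpha-\alpha_e)(\ga,s+2r).
\]
For all but countably many $r$, the supports of all the first terms are disjoint from those of all the second terms. For such $r$, a relation $E_{p_e}=\lambda E_{p_{e'}}$ implies $\alpha_e=\lambda\alpha_{e'}$ and $\alpha-\alpha_e=\lambda(\alpha-\alpha_{e'})$, by Lemma \ref{lem-late}(a). Therefore
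\begin{equation}\label{eq-prop}
E_{p_e}=\lambda E_{p_{e'}}\quad\Longrightarrow\quad\lambda=1\ \text{ and }\ \alpha_e=\alpha_{e'}.
\end{equation}

Fix $e$. By Lemma \ref{lem-late}(b), there are $\ga$ and $s_0\in(2L,t)$ with $\alpha_e(\ga,s_0)\ne0$. Apply Proposition \ref{prop-key} to $\nu=\delta_p-\delta_{p'}$, with this $\ga$ and $s_0$. At time $t-r$, the function $K_\nu$ is nonzero only at the points of $\cT$ that lie over some $p_{e'}$ and are directed back along $e'$. There it equals $2m_x(e')$ or $-2m_{x'}(e')$, and $c=\alpha_{e'}(\ga,s_0)$.

Since $p$ and $p'$ are good, all the values $a(p_{e'})$ are nonzero for $r$ in an open dense set. For almost every $r$ in this set, consider the atom of \eqref{eq-key} at $E_{p_e}/\alpha_e(\ga,s_0)$. By \eqref{eq-prop}, the directions contributing to it are exactly those $e'$ with $E_{p_{e'}}=E_{p_e}$, and they all have the same $c\ne0$. So the two sides of \eqref{eq-local} have the same mass at $E_{p_e}$.

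Doing this for each $e$ proves \eqref{eq-local} for a dense set of $r$. The remaining values follow because $E_{p_e}(f)$ is continuous in $r$ for each $f$.
\end{proof}

For $t\in(4L,T]$, write $x\sim_tx'$ if $E_{(x,t')}=E_{(x',t')}$ for all $t'\in[4L,t]$. This equivalence relation becomes finer as $t$ grows. A free point is equivalent only to free points with the same value of $\rho$.

\begin{lemma}\label{lem-match}
Let $x,x'$ be free.
\begin{enumerate}[\rm(a)]
\item If $E_{(x,t)}=E_{(x',t)}$ on an interval $[t_1,t_2]$ with $4L\le t_1<t_2$, then $x\sim_{t_2}x'$.
\item Let $x\sim_tx'$, let $r$ be short for both points, and let $t-r>4L$. Give the points $x_e(r)$ the masses $m_x(e)$, and the points $x'_e(r)$ the masses $m_{x'}(e)$. Then each class of $\sim_{t-r}$ receives the same mass from $x$ as from $x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $t_1$ minimal, and suppose that $t_1>4L$. Fix $e\in S_x$. Take $r$ so small that $2r$ is short for both points, $2r<\min(t_2-t_1,t_1-4L)$, and $\rho(x'_{e'}(2r))\ne\rho(x')$ for all $e'\in S_{x'}$.

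For a dense set of $t\in[t_1,t_2]$, the points $(x,t)$, $(x',t)$ and all the points occurring in \eqref{eq-local} are good. Lemma \ref{lem-local} gives an $e'$ such that $x_e(r)$ and $x'_{e'}(r)$ have the same response at time $t-r$. Applying it again to this pair, we find that at time $t-2r$ the point $x$ has the same response as $x'$ or as $x'_{e'}(2r)$. The second case is impossible, because $\rho(x)=\rho(x')$. By continuity, the responses of $x$ and $x'$ agree on $[t_1-2r,t_2]$. This contradicts the choice of $t_1$.

(b) Consider the finitely many points $x_e(r)$ and $x'_e(r)$. By (a), for $t'$ outside a nowhere dense set, two of them have equal responses at time $t'-r$ exactly when they are $\sim_{t'-r}$ equivalent. By continuity, the relations $\sim_{t'-r}$ and $\sim_{t-r}$ agree on these points when $t'<t$ is close to $t$. Choose such a $t'$ for which $(x,t')$ and $(x',t')$ are good, and apply Lemma \ref{lem-local}.
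\end{proof}

\subsection{Construction of a folding}
Call the values of $\rho$ at the vertices and at its local maxima \emph{critical}. Subdivide $\Om$ at all points where $\rho$ has a critical value. Then $\rho$ maps each edge isometrically onto an interval between consecutive critical values. For edges, write $e\sim_te'$ if they have the same range of $\rho$ and their points with equal $\rho$ are $\sim_t$ equivalent.

Suppose that $x\sim_tx'$ for interior points of edges $e$ and $e'$. Using $\rho$ as the coordinate and applying Lemma \ref{lem-match}(b) repeatedly, we get
\begin{equation}\label{eq-slide}
x+r\ \sim_{t-|r|}\ x'+r
\end{equation}
for $r$ of either sign, as long as $x+r$ lies in $e$ and $t-|r|>4L$. The endpoints of $e$ are included by continuity.

\begin{proposition}\label{prop-fold}
Let $5L<T_1\le T$. There are $t^*\in[T_1-L,T_1]$ and a folding $\pi$ of $\Om$ that identifies two edges, or two free vertices, exactly when they are $\sim_{t^*}$ equivalent. The coefficients $q$ and $a$ agree on identified edges for $\rho\le t\le t^*$.
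\end{proposition}

\begin{proof}
\emph{Step 1: Choice of $t^*$.} Call $t$ \emph{stable} if, for all free vertices $v\sim_tv'$, each $\sim_t$ class of edges has the same total mass under $m_v$ as under $m_{v'}$. Let $\Len(t)\le L$ be the sum of the lengths of the classes of edges, each class counted once. This function is nondecreasing.

Suppose that stability fails at $t$ for a pair $v,v'$. For small $r$, group the edges at $v$ and $v'$ by the $\sim_{t-r}$ classes of their points at distance $r$ from these vertices. By Lemma \ref{lem-match}(b), each group has the same mass at $v$ and $v'$. Edges that are $\sim_t$ equivalent lie in the same group. So some group contains edges $e,e'$ with $e\not\sim_te'$. If $t-l_e>4L$, then \eqref{eq-slide} gives $e\sim_{t-l_e}e'$, and hence
\[
\Len(t-l_e)\le\Len(t)-l_e .
\]

Start from $t=T_1$, and replace $t$ by $t-l_e$ as long as $t$ is not stable. At each stage,
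\[
T_1-t\le\Len(T_1)-\Len(t)\le L-l_e.
\]
Thus $t-l_e\ge T_1-L>4L$, and the step is allowed. After finitely many steps we reach a stable time $t^*\ge T_1-L$.

\emph{Step 2: The folding.} Identify equivalent edges and equivalent free vertices. Identify leaves in $\Ga_D$ only when their edges are identified. Then (F1) holds, and we define the weights by (F2). Let $\bar v$ be a class of free vertices and $\bar e$ an adjacent class of edges. By stability, the number $m_v(\bar e)=\sum_{e\in S_v\cap\bar e}m_v(e)$ is the same for all $v\in\bar v$. Therefore
\begin{equation}\label{eq-weight}
\bar m_{\bar e}=m_v(\bar e)\sum_{v'\in\bar v}\ \sum_{e\in S_{v'}}m_e,
\end{equation}
and (F3) follows.

\emph{Step 3: The coefficients.} Let $P$ be the operator that averages over identified edges, with the weights $m_e$. It commutes with $\Box$ on the edges. It also preserves continuity and \eqref{eq-vertex}. Indeed, by stability the value of $Pu$ at $\bar v$ is the average of the values $u(v)$, $v\in\bar v$, with the weights $\sum_{e\in S_v}m_e$, from whichever edge it is computed. The weighted sum of the derivatives of $Pu$ at $v\in\bar v$ is a multiple of the total of these sums for $u$ over $\bar v$. By uniqueness, $PW=W$ and $PG=GP$.

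For $4L\le t\le t^*$ we have $(1-P)u^f=0$, and the same holds for the derivatives with respect to $f$. Let $v$ now be the linear solution generated by a pulse $g_\ep$, and put $w=(1-P)v$ and $F=Pq-q$. Then $w$ has zero Cauchy data at $t^*$, and
\begin{equation}\label{eq-avg}
w=G\big(F\,Pv-(1-P)(qw)\big),\qquad Pv=Wg_\ep+O(\ep).
\end{equation}
Since $\rho$ is constant on the fibres, Lemma \ref{lem-back} applies. It gives $q=Pq$ for $\rho\le t\le t^*$.

The first equation in \eqref{eq-avg} holds for arbitrary data. It now shows that all linear solutions satisfy $v=Pv$ for $t\le t^*$. Applying $1-P$ to \eqref{eq-third}, we find that $w=(1-P)v^{(3)}$ satisfies
\[
w=G\big(6(Pa-a)v_2^2\,v_1-qw\big)\qquad\text{for }t\le t^* .
\]
Fix $v_2$ and let $v_1$ be generated by pulses. Lemma \ref{lem-back} gives $(Pa-a)v_2^2=0$ for $\rho<t\le t^*$. Since $v_2$ is arbitrary, $a=Pa$ for $\rho\le t\le t^*$.
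\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The ``if'' statements follow from Lemma \ref{lem-direct}. Assume that $\Lambda_T=\Lambda_T'$ and $T>6L_0$.

\emph{Step 1: Joining the networks.} Take the disjoint union of $\Om$ and $\Om'$. For each $\ga\in\Ga$, add a new vertex $\hat\ga$, and join it to each of the two copies of $\ga$ by an edge of length $\ep$ and weight $1$. On the new edges put $q=0$ and $a=1$. In the resulting network $X$, the data are imposed at the vertices $\hat\ga$, and the copies of $\ga$ are free.

We start the evolution on $X$ at time $-\ep$, after extending the coefficients to negative times so that our assumptions persist. The results above apply with this shift of the time origin. Below, $\rho$ keeps its original meaning on $\Om$ and $\Om'$, so that waves first reach $x$ at time $\rho(x)$.

For small data, solve the problem on the half of $X$ that contains $\Om$, and let $\phi\in\cF$ be the trace of the solution on $\Ga$. On the other half, use the same function on the new edges, and on $\Om'$ use the solution with datum $\phi$. The vertex conditions hold, because $\Lambda_T\phi=\Lambda_T'\phi$. By uniqueness, this is the solution on $X$. Hence the two edges at $\hat\ga$ are $\sim_T$ equivalent, and so are the two copies of $\ga$. No other edges or vertices are equivalent to them, since the response determines the nearest vertex $\hat\ga$ and the distance to it.

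\emph{Step 2: Proof of (ii).} Let $\rho_0<L_0$ be the maximum of $\rho$ on $\Om\sqcup\Om'$. Since $|X|=L_0+2\ep|\Ga|$, for small $\ep$ we may apply Proposition \ref{prop-fold} with $T_1=T-\rho_0$. We get a folding of $X$ and a time $t^*$ with
\[
T-2L_0\le t^*\le T-\rho_0 .
\]

For a class $\bar e$ of edges, let $\vartheta(\bar e)$ be its total weight in the first half of $X$ minus its total weight in the second half. As in \eqref{eq-weight}, if $\bar e$ is adjacent to a class $\bar v$ of free vertices, then $\vartheta(\bar e)$ is $m_v(\bar e)>0$ times a number depending only on $\bar v$. So if $\vartheta$ vanishes on one class adjacent to $\bar v$, it vanishes on all of them. It vanishes on the classes of the new edges, and every edge is connected to a new edge through free vertices. Hence $\vartheta=0$.

Remove the new edges from the quotient and halve the weights, to obtain a network $\bar\Om$. The folding of $X$ restricts to foldings $\pi:\Om\to\bar\Om$ and $\pi':\Om'\to\bar\Om$. The averaged coefficients $Pq$ and $Pa$ define $\bar q$ and $\bar a$, and (ii) follows from Proposition \ref{prop-fold}.

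\emph{Step 3: Proof of (i).} Keep $\ep$ fixed and let $T\to\infty$. There are only finitely many ways to identify the edges and vertices of the subdivided network $X$. So one folding occurs for arbitrarily large $T$, and it gives a common quotient on $\{t\ge\rho\}$.

\emph{Step 4: Proof of (iii).} We claim that for each edge $e$ of the subdivided $\Om$ there is an edge $e'$ of $\Om'$, with the same range of $\rho$, such that
\begin{equation}\label{eq-top}
x\sim_{T-\rho(x)}x'\qquad\text{whenever }x\in e,\ x'\in e',\ \rho(x)=\rho(x').
\end{equation}
We use induction on $\rho(v)$, where $v$ is the lower endpoint of $e$. Either $v\in\Ga$, or $v$ is the upper endpoint of an edge already treated. In both cases $v\sim_{T-\rho(v)}v'$ for some $v'\in\Om'$. For each small $r$, Lemma \ref{lem-match}(b) gives an edge $e'$ at $v'$ such that \eqref{eq-top} holds at the level $\rho(v)+r$. By \eqref{eq-slide}, it then holds at all higher levels of $e$. One edge $e'$ serves for a sequence $r\to0$, and the claim follows.

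Since $t^*\le T-\rho_0$, the relation \eqref{eq-top} implies $e\sim_{t^*}e'$. If $\Om'$ is rigid, then $\pi'$ is an isomorphism, and $\Phi=\pi'^{-1}\circ\pi$ is a folding that maps $e$ onto $e'$. Thus every small solution on $X$ satisfies $u(x,t)=u(\Phi(x),t)$ for $t^*\le t\le T-\rho(x)$. Subtracting the equations at the two points, we get
\[
(q-q'\circ\Phi)u+(a-a'\circ\Phi)u^3=0
\]
in this region. The linear part of the response is nonzero at free points, so both brackets vanish. The rest of $\cD_T$ lies in $\{\rho\le t\le t^*\}$, where Proposition \ref{prop-fold} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
By (F3), every preimage of a free vertex meets a preimage of each edge at that vertex. Together with (F1), this shows that a folding is injective if each edge has only one preimage. For the folding $\Phi$ of Theorem \ref{thm-main}(iii), this is forced by (F2) when all weights equal $1$. The first statement follows.

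Now let a network satisfy the conditions of the second statement, and suppose that it has a noninjective folding. Among the edges of the quotient with at least two preimages, take an edge $\bar e$ nearest to $\Ga$. Its nearer endpoint either belongs to $\Ga$, or is free and meets an edge with a single preimage. So this endpoint has a single preimage $v$. We have $v\in\Ga$ or $\deg v\ge3$, so $v$ is a vertex of the unsubdivided graph. The preimages of $\bar e$ lie on edges $e_1,\dots,e_n$ at $v$, with $n\ge2$ and lengths $l_1<\dots<l_n$.

Let $x_i(r)$ be the point of $e_i$ at distance $r$ from $v$ along $e_i$. Let $r_0\in(0,l_1]$ be maximal such that $\{x_1(r),\dots,x_n(r)\}$ is a fibre for $0<r<r_0$. The points $x_i(r_0)$ are distinct and have a common image $\bar x$. Their $n$ backward directions are all the preimages of one direction at $\bar x$. Since $x_2(r_0)$ is interior to $e_2$, the point $\bar x$ is free, and (F3) shows that it has two directions, each of mass $1/2$.

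By (F3) again, the points $x_i(r_0)$ form the whole fibre over $\bar x$, and each of them has degree $2$. Hence $r_0<l_1$, and the forward directions are all the preimages of the other direction at $\bar x$. This contradicts the maximality of $r_0$.
\end{proof}

\subsection{Examples}\label{sec-examples}
The networks compared below have unit weights.

\smallskip
\emph{Different graphs with equal data.} Let $\Ga=\{\ga\}$, $\Ga_D=\emptyset$, $q=0$ and $a=1$. To the far end of an edge issuing from $\ga$, attach either two edges of length $1$ or one loop of length $2$. Both networks fold onto the same interval, with weights $1$ and $2$. So this tree and this graph with a cycle have the same map $\Lambda_T$ for every $T$.

\smallskip
\emph{Condition \eqref{eq-N} cannot be omitted.} Let two edges of lengths $1$ and $2$ join $\Ga=\{\ga\}$ to two leaves in $\Ga_D$. This network is rigid. Take $a=0$, and let $x$ be the distance from $\ga$. We use the double commutation formulas; see \cite{GT}. For small $\kappa$, put
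\[
\phi=\sin\pi x,\qquad \vartheta=1+\kappa\int_0^x\phi^2,\qquad q_\kappa=-2(\log\vartheta)''.
\]
If $-\psi_0''=\lambda\psi_0$, then differentiation shows that
\[
\psi=\psi_0-\frac{\kappa\phi}{\vartheta}\cdot\frac{\phi'\psi_0-\phi\psi_0'}{\lambda-\pi^2}
\]
solves $-\psi''+q_\kappa\psi=\lambda\psi$. The function $\psi$ agrees with $\psi_0$ at the integers, and
\[
\psi'(0)=\psi_0'(0)-\frac{\kappa\pi^2}{\lambda-\pi^2}\,\psi_0(0).
\]
Put $q=q_\kappa$ on one edge and $q=q_{-\kappa}$ on the other. The two corrections cancel at $\ga$. By the Laplace transform, $\Lambda_T$ does not depend on $\kappa$.

\smallskip
\emph{The loss of time in Theorem \ref{thm-main}(ii).} Let two edges of length $1$ join the two vertices of $\Ga=\{\ga_1,\ga_2\}$, and let $q=0$. For $i=1,2$, let $b_i\ge0$ be a nonzero smooth function on $[0,1]\times[0,T]$, supported in the interior of $\cD_T$ and within distance $1/4$ of $(\ga_i,T)$. Compare the coefficients
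\[
a=(1+b_1+b_2,\ 1),\qquad a'=(1+b_1,\ 1+b_2)
\]
on the two edges. The edges do not interact, and $b_i$ does not affect the measurement at the other vertex before time $T$. Hence $\Lambda_T=\Lambda_T'$. If there were a common quotient on $\cD_T$, then by (F3) the image of the first edge of $\Om$ would lift to an edge of $\Om'$. That edge would carry both $b_1$ and $b_2$, which is impossible.

\section{Direct problem}\label{sec-direct}

\begin{proof}[Proof of Proposition \ref{prop-direct}]
On a directed edge $e$, with $x$ increasing in its direction, put $u_e=\frac12(\pa_t-\pa_x)u$. If $\bar e$ is the reversed edge, then
\[
(\pa_t+\pa_x)u_e=\tfrac12F,\qquad \pa_tu=u_e+u_{\bar e},\qquad \pa_xu=u_{\bar e}-u_e .
\]
For zero initial data, continuity and \eqref{eq-vertex} are equivalent to the following rule. At each vertex, the outgoing functions $u_e$ are obtained from the incoming ones by \eqref{eq-scat}, with $f_\ga'$ added at $\ga\in\Ga$.

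Tracing the characteristics back to $t=0$ involves finitely many walks, and gives a unique edgewise continuous solution $(u_e)$ of this transport problem. The transport equations make the two formulas for $\pa_tu$ and $\pa_xu$ compatible. Integration in $t$ gives $u=Wf+GF$, which proves (a).

The statements on the kernel of $G$ can be read from \eqref{eq-G}. For $f=0$, the functions $u_e$ are bounded by $C\|F\|_\infty$. By approximation, $G$ therefore maps bounded subsets of $L^\infty$ to uniformly Lipschitz families. Weak-$*$ convergence of $F_n$ gives pointwise convergence of $GF_n$, so (b) follows from the Arzel\`a--Ascoli theorem.

By (b), $\|GF(\cdot,t)\|_\infty\le C\int_0^t\|F(\cdot,t')\|_{L^1(\Om)}\,dt'$. This gives uniqueness of bounded solutions, by Gronwall's inequality. It also shows that $v\mapsto v+G(Qv)$ is invertible on $C(M;\mathbb C)$ for every bounded $Q$. The holomorphic inverse function theorem, applied to $u\mapsto u+G(qu+au^3)$ at $0$, now proves (c).
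\end{proof}

The proof also shows that $G$ is bounded from edgewise continuous functions to edgewise $C^1$ functions. Hence $\Lambda_Tf$ is analytic in $f$, and its derivatives are the corresponding traces of the derivatives of $u^f$. This justifies the linearizations in Section \ref{sec-tree}.

\begin{lemma}\label{lem-direct}
The map $\Lambda_T$ depends only on the values of $q$ and $a$ on $\cD_T$. If $\pi:\Om\to\bar\Om$ is a folding and $(q,a)=(\bar q,\bar a)\circ\pi$ on $\cD_T$, then $\Lambda_T=\bar\Lambda_T$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop-direct}(b), the integral equation can be solved separately on each of the sets $\{t\le\rho\}$ and $\{t\le T-\rho\}$. On the first set the solution is zero. So on the second set, which contains a neighbourhood of $\Ga\times(0,T)$, it involves only the values of the coefficients on $\cD_T$.

For the second statement we may therefore assume that $(q,a)=(\bar q,\bar a)\circ\pi$ everywhere. If $\bar u$ is the solution on $\bar\Om$, then $\bar u\circ\pi$ solves \eqref{eq-main}, and it satisfies \eqref{eq-vertex} by (F1) and (F3). By (F1) and (F2), the weighted sums of the derivatives at each $\ga\in\Ga$ agree.
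\end{proof}

\end{document}
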